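# A multicolor Turán theorem for hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an $r$-uniform hypergraph $F$ with $h$ edges, let $\mathrm{ex}_k(n,F)$ be the largest total size of $k$ hypergraphs on the same $n$ vertices with no multicolored copy of $F$. Keevash, Saks, Sudakov and Verstraëte proved that for a complete graph $F$, $k\ge h$ and large $n$, it is best to take either $h-1$ complete graphs or $k$ copies of the Turán graph. We obtain the corresponding result for large complete hypergraphs $K_t^r$ of every uniformity $r\ge3$, although their Turán numbers are unknown. It is exact for all $k\ge h$ when $n\le t^{1+1/(5r^2)}$. For arbitrary $n$ it determines the number of missing edges up to a factor $1+o(1)$ as $t\to\infty$, and it locates the transition between the two constructions asymptotically. We also solve asymptotically the version in which every color is required to be dense. For an arbitrary $F$ and every $n$, we show that $h-1$ complete hypergraphs are optimal in a range of $k$ whose length is best possible up to a logarithmic factor whenever $\mathrm{ex}(n,F)\ge\frac12\binom nr$.

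## 1 Introduction

The Turán number $\mathrm{ex}(n,F)$ of an $r$-uniform hypergraph ($r$-graph) $F$ is the largest number of edges in an $F$-free $r$-graph on $n$ vertices. Its Turán density is $\pi(F)=\lim_{n\to\infty}\mathrm{ex}(n,F)/\binom nr$. For graphs, $\pi(F)$ is determined by the chromatic number. For the complete $r$-graph $K_t^r$, it is not known for any $t>r\ge3$; see [11] for background. We will count missing edges, so we put
$$T(n,F)=\binom nr-\mathrm{ex}(n,F),\qquad \tau(n,F)=T(n,F)\Big/\binom nr,\qquad \tau(F)=1-\pi(F).$$

A *$k$-system* is a sequence $\mathcal G=(G_1,\dots,G_k)$ of $r$-graphs, called *colors*, on a common vertex set. Its size is $e(\mathcal G)=\sum_i e(G_i)$. A copy of $F$ is *multicolored* if its edges can be taken from distinct colors. The *$k$-color Turán number* $\mathrm{ex}_k(n,F)$ is the largest size of a $k$-system on $n$ vertices with no multicolored $F$. If $F$ has $h\le k$ edges, two such systems are:

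- **(A)** $h-1$ complete colors and $k-h+1$ empty colors;
- **(B)** $k$ identical copies of an extremal $F$-free $r$-graph.

They give
$$\mathrm{ex}_k(n,F)\ge\max\left\{(h-1)\binom nr,\ k\cdot\mathrm{ex}(n,F)\right\}.\tag{1}$$

Keevash, Saks, Sudakov and Verstraëte [12] proved that equality holds in (1) for the complete graph $K_t$ and large $n$, with the transition from (A) to (B) at $k=(t^2-1)/2$. Frankl [8] treated triangles for all $n$. It was conjectured in [12] that equality holds for large $n$ for every color-critical graph of chromatic number $\chi\ge3$, and this was proved there for $\chi=3$. Chakraborti, Kim, Lee, Liu and Seo [5] settled $\chi=4$ and many graphs with larger $\chi$. Li, Ma and Zheng [13] proved the conjecture for $\chi\ge5$ and $k\ge2\frac{\chi-1}{\chi}(h-1)$. They also showed that (A) is optimal for every non-bipartite graph when $k\le h+\lfloor\chi/2\rfloor-1$ and $n$ is large, and asked for the largest $k$ with this property.

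For $r\ge3$, equality in (1) has been studied for configurations whose ordinary extremal problem is degenerate or already solved. These include several problems in extremal set theory [3] and expanded cliques [17]. Cheng, Gerbner and Zhang [6] recently treated $r$-partite $r$-graphs, the generalized triangle and, for large $k$, expansions of color-critical graphs. For arbitrary $F$ they proved
$$\mathrm{ex}_k(n,F)\le(h-1)\binom nr+(k-h)\,\mathrm{ex}(n,F),\tag{2}$$
and obtained equality in (1) when $k=h$ or $k$ is large in terms of $n$.

In this paper we treat complete hypergraphs. Our first result is exact.

**Theorem 1.1.** *Let $r\ge3$, let $t$ be sufficiently large, and let $h=\binom tr$. If $t\le n\le t^{1+1/(5r^2)}$, then for every $k\ge h$,*
$$\mathrm{ex}_k(n,K_t^r)=\max\left\{(h-1)\binom nr,\ k\cdot\mathrm{ex}(n,K_t^r)\right\},$$
*and every extremal system is of type (A) or (B).*

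From it we derive a result for all $n$ and $k$.

**Theorem 1.2.** *Let $r\ge3$ and $0<\varepsilon<1$, and let $t\ge t_0(r,\varepsilon)$. Let $n\ge t$, $k\ge h=\binom tr$ and $\tau=\tau(n,K_t^r)$.*

*(i) If $k-h+1\le(1-\varepsilon)k\tau$, then $\mathrm{ex}_k(n,K_t^r)=(h-1)\binom nr$, and every extremal system is of type (A).*

*(ii) Otherwise, $k(1-\tau)\binom nr\le\mathrm{ex}_k(n,K_t^r)\le k\big(1-(1-\varepsilon)\tau\big)\binom nr$.*

Construction (B) beats (A) once $k-h+1>k\tau$, so the range in (i) is asymptotically best possible. Thus, as $t$ and $n/t$ tend to infinity, the last $k$ for which (A) is optimal is
$$\binom tr+\big(t_*(r)+o(1)\big)\,t,\qquad\text{where }\ t_*(r)=\lim_{t\to\infty}\frac{t^{r-1}}{r!}\,\tau(K_t^r).$$
Here $t_*(r)$ is the leading constant in Turán's problem [16]. Since $t_*(2)=1/2$, the formula agrees with the transition for graphs. Near the transition, Theorem 1.2 shows that an average $r$-set misses at least $(t_*(r)-o(1))t$ colors, whereas (2) gives only $1+o(1)$.

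One can also require each color to be dense. Aharoni, DeVos, González Hermosillo de la Maza, Montejano and Šámal [1] showed that the threshold for a multicolored triangle then exceeds Mantel's bound. For large complete hypergraphs, the threshold agrees asymptotically with the Turán bound.

**Theorem 1.3.** *Let $r,\varepsilon,t,n,h,\tau$ be as in Theorem 1.2. If each color of an $h$-system on $n$ vertices has at least $\big(1-(1-\varepsilon)\tau\big)\binom nr$ edges, then there is a multicolored $K_t^r$. If $n\le t^{1+1/(5r^2)}$, it suffices that each color has more than $\mathrm{ex}(n,K_t^r)$ edges.*

The next result applies to every graph and hypergraph. Logarithms are natural.

**Theorem 1.4.** *Let $r\ge2$, let $F$ be an $r$-graph with $h\ge1$ edges, let $n\ge|V(F)|$, and put $\tau=\tau(n,F)$. If*
$$1\le k-h+1\le\frac{h\tau}{60\log(2/\tau)},$$
*then $\mathrm{ex}_k(n,F)=(h-1)\binom nr$, and in every extremal system each $r$-set lies in exactly $h-1$ colors.*

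If $\tau\le1/2$, then (B) beats (A) for $k-h+1\ge2h\tau$, so only the logarithmic factor and the constant can be improved. For a graph with chromatic number $\chi\ge3$ and large $n$, the length of the range in which (A) is optimal therefore lies between $\Omega(h/(\chi\log\chi))$ and $O(h/\chi)$. This answers the question of Li, Ma and Zheng up to a factor $O(\log\chi)$.

Finally, (B) is very nearly optimal for a large class of hypergraphs once $k$ exceeds $h$ by a lower-order term. We say that $F$ *covers pairs* if every two of its vertices lie in a common edge.

**Theorem 1.5.** *For every $r\ge3$ there is $C$ with the following property. If an $r$-graph $F$ with $v$ vertices and $h\ge1$ edges covers pairs, then for all $n\ge v$ and $k\ge h+Cv\log v$,*
$$\mathrm{ex}_k(n,F)\le k\cdot\mathrm{ex}(n,F)+Cv\,T(n,F).$$

For $F=K_t^r$ the error term is $O(t^{2-r})\binom nr$, a vanishing fraction of a single color.

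Section 2 contains the preliminaries, and Section 3 outlines the argument for complete hypergraphs. We prove Theorem 1.1 in Section 4, Theorems 1.2 and 1.3 in Section 5, and Theorems 1.4 and 1.5 in Section 6. In Section 7 we explain the obstacle to an exact formula for all $n$ and disprove a conjecture from [6].

## 2 Preliminaries

### 2.1 Terminology and multiplicities

Let $\mathcal G$ be a $k$-system on an $n$-set $V$, and let $F$ have $h\le k$ edges. The *multiplicity* $w(e)$ of an $r$-set $e\subseteq V$ is the number of colors containing it. We call $e$ *heavy* if $w(e)\ge h$. Throughout, we write
$$a=k-h+1,\qquad y(e)=\max\{0,\,h-1-w(e)\}.$$

A *copy* of $F$ means a copy in the complete $r$-graph on $V$. For $1\le i\le h$, a copy *fails at level $i$* if at least $i$ of its edges have multiplicity less than $i$. If a copy fails at no level, then we can give its edges distinct colors greedily, in increasing order of multiplicity. This yields the following standard fact [12].

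**Observation 2.1.** *Every copy of $F$ that is not multicolored fails at some level.*

The next lemma shows that a copy containing a small share of all heavy $r$-sets cannot fail at a high level.

**Lemma 2.2.** *Suppose that $e(\mathcal G)\ge(h-1)\binom nr$ and that there are $\nu$ heavy $r$-sets. Then $\sum_e y(e)\le a\nu$. Moreover, a copy of $F$ that fails at a level $i\ge h/2$ has at most $2a\nu/h$ heavy edges.*

*Proof.* We have $0\le\sum_e(w(e)-h+1)\le a\nu-\sum_e y(e)$. A copy failing at level $i$ has $i$ non-heavy edges with $y(e)\ge h-i$. Hence $i(h-i)\le a\nu$, and the copy has at most $h-i\le2a\nu/h$ heavy edges. ∎

### 2.2 Existing results for Turán numbers

By definition, $T(n,F)$ is the least number of $r$-sets needed to meet the edge set of every copy of $F$. In particular, every $n$-vertex $r$-graph with fewer than $T(n,K_t^r)$ edges has an independent $t$-set, that is, a $t$-set containing no edge. By considering a random copy of $F$, we see that $\tau(n,F)\ge1/h$ for $n\ge|V(F)|$. Also, $\tau(n,F)$ is non-decreasing in $n$ [10].

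If $F$ covers pairs, then blow-ups of $F$-free $r$-graphs are $F$-free. Thus $\pi(F)\ge r!\,\mathrm{ex}(n,F)/n^r$, which gives
$$\tau(F)\le\tau(n,F)+r^2/n.\tag{3}$$

The following facts are stated by Sidorenko [16, Section 1]. The limit is positive by de Caen's bound $\tau(K_t^r)\ge1/\binom{t-1}{r-1}$ [4]. For completeness, we derive (ii) from (i) in the Appendix.

**Lemma 2.3** ([16]). *Fix $r\ge3$ and let $t\to\infty$.*

*(i) The quantity $t^{r-1}\tau(K_t^r)$ tends to a positive finite limit.*

*(ii) If $N/t\to\infty$, then $\tau(N,K_t^r)=(1-o(1))\,\tau(K_t^r)$.*

### 2.3 Existing results for multicolor Turán numbers

We need two standard monotonicity properties. The second uses the nesting argument of [3, 12].

**Lemma 2.4.** *(i) The ratio $\mathrm{ex}_k(n,F)/\binom nr$ is non-increasing in $n$.*

*(ii) For $k\ge h-1$, the difference $\mathrm{ex}_k(n,F)-k\cdot\mathrm{ex}(n,F)$ is non-increasing in $k$. In particular, it is at most $(h-1)T(n,F)$.*

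*Proof.* Part (i) follows by averaging over vertex subsets. For (ii), take a $(k+1)$-system with no multicolored $F$, and replace its $i$-th color by $\{e:w(e)\ge i\}$ for every $i$. The multiplicities are unchanged. A multicolored copy in the new system would fail at no level, so by Observation 2.1 there is none. The last color is now contained in all $k+1\ge h$ colors, so it is $F$-free. Hence $\mathrm{ex}_{k+1}(n,F)\le\mathrm{ex}_k(n,F)+\mathrm{ex}(n,F)$. The final assertion follows from the case $k=h-1$. ∎

## 3 Proof sketch of Theorems 1.1 and 1.2

No structural description of the extremal $K_t^r$-free hypergraphs is available, so we cannot use stability arguments such as those in [5, 13]. We use only the minimality of $T=T(n,K_t^r)$. There are two steps.

**Step I.** Suppose that $n$ is not much larger than $t$, so that $T$ is tiny compared with $h$. In a system at least as large as both constructions, at most $T$ of the $r$-sets have very small multiplicity. By saturation, we can choose a family $B$ of fewer than $T$ of them such that any $t$-set avoiding $B$ can fail only at levels close to $h$.

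If $B$ has almost $T$ edges, then few other $r$-sets are non-heavy, and these levels cause no difficulty. Otherwise we have some edges to spare. We choose a small random set $U$, independent in $B$, that contains enough heavy $r$-sets for Lemma 2.2. If $U$ did not extend to an independent $t$-set, we could use the spare edges to rebuild $B$ around $U$ and contradict the minimality of $T$.

**Step II.** By Lemma 2.3, the hosts in Step I are already large enough for $\tau(n,K_t^r)$ to be close to its limit. Averaging therefore transfers the result to all larger $n$ with a small loss.

## 4 Step I: the exact result on few vertices

Fix $r\ge3$. In this section and the next, asymptotic notation refers to $t\to\infty$, with constants depending only on $r$. We write $K=K_t^r$ and $h=\binom tr$, and we identify a $t$-set with the copy of $K$ that it spans.

In this section, $n=\gamma t$ with $1\le\gamma\le t^{1/(5r^2)}$, and $T=T(n,K)$. A disjoint union of $\lfloor(t-1)/(r-1)\rfloor$ complete $r$-graphs of nearly equal order has no independent $t$-set. Hence
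$$T=O(\gamma^rt),\qquad T^2=o(h),\qquad \binom nr=O(\gamma^rh).\tag{4}$$

We first deal with all but the highest levels. The counting and saturation arguments here are in the spirit of those used for large $k$ in [6, 12].

**Lemma 4.1.** *Let $\mathcal G$ be a $k$-system on $n$ vertices with $k\ge h$ and $e(\mathcal G)\ge k\cdot\mathrm{ex}(n,K)$. Suppose that $\mathcal G$ does not consist of $k$ identical colors of size $\mathrm{ex}(n,K)$. Then there is an $r$-graph $B$ on $V$ with $e(B)<T$ such that*

*(i) every edge of $B$ has multiplicity less than $2T$, and*

*(ii) no independent $t$-set of $B$ fails at a level $i\le k+1-2T$.*

*Proof.* The assumption on $e(\mathcal G)$ says that
$$\sum_e(k-w(e))\le kT.\tag{5}$$
Let $B_0=\{e:w(e)<2T\}$. By (4) and (5),
$$e(B_0)\le\frac{kT}{k-2T}=T+\frac{2T^2}{k-2T}<T+1.$$

If $e(B_0)<T$, put $B=B_0$. Suppose that $e(B_0)=T$. If all its edges had multiplicity zero, then (5) would force every other $r$-set to have multiplicity $k$, which is excluded. So we can obtain $B$ by removing from $B_0$ one edge of positive multiplicity.

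An independent $t$-set of $B$ contains no $r$-set of multiplicity zero, and at most one of multiplicity less than $2T$. It therefore fails at no level $i\le2T$. A failure at a level $i$ with $2T\le i\le k+1-2T$ would contribute at least
$$i(k+1-i)\ge2T(k+1-2T)>kT$$
to the left side of (5), which is impossible. ∎

The next lemma uses spare edges to extend a prescribed independent set.

**Lemma 4.2.** *Let $B$ be an $r$-graph on $n$ vertices with $e(B)<T$. Let $U$ be an independent set with $r\le|U|\le t$ whose vertices all have degree at most $D$. If $D<1$, or if*
$$|U|(4rD)^r<T-e(B),$$
*then $U$ is contained in an independent $t$-set of $B$.*

*Proof.* From each edge meeting $U$, choose one vertex outside $U$. Let $X$ consist of $U$ and the chosen vertices. We construct an $r$-graph $Q$ on $X$ with independence number at most $|U|$ and with $e(Q)<T-e(B)$.

If $D<1$, then $X=U$, and we take $Q$ to be empty. If $D\ge1$, then $|X|\le2D|U|$. Divide $X$ as evenly as possible into
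$$q=\left\lfloor\frac{|U|}{r-1}\right\rfloor\ge\frac{|U|}{2(r-1)}$$
parts, and let $Q$ consist of all $r$-sets lying in one part. Each part has at most $4rD$ vertices, so $e(Q)\le|U|(4rD)^r$. The independence number of $Q$ is at most $q(r-1)\le|U|$.

The disjoint union of $B-X$ and $Q$ has $n$ vertices and fewer than $T$ edges. It therefore has an independent $t$-set $I$, and $|I\setminus X|\ge t-|U|$. Every edge of $B$ that meets $U$ also meets $X\setminus U$. Hence $(I\setminus X)\cup U$ is independent in $B$, and it has at least $t$ vertices. ∎

**Proof of Theorem 1.1.** Let $\mathcal G$ have no multicolored $K$, and suppose that its size is at least the right side of (1). We show that it is of type (A) or (B). Let $\nu$ be the number of heavy $r$-sets.

If $\nu=0$, then every multiplicity equals $h-1$. By Hall's theorem, the $h$ edges inside any $t$-set must then all have the same set of colors. Any two $r$-sets lie in a common $t$-set, so $\mathcal G$ is of type (A). If all colors are identical, then they are $K$-free, and $\mathcal G$ is of type (B).

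Assume from now on that $\nu>0$ and that the colors are not all identical. Take $B$ from Lemma 4.1, and put $s=T-e(B)\ge1$. There is an independent $t$-set of $B$, and by Observation 2.1,
$$\text{every independent $t$-set of $B$ fails at a level $i$ with }\ k+1-2T<i\le h.\tag{6}$$
In particular, $a<2T$ and $k<h+2T$.

**Claim 1.** *We have $s>a/2$.*

*Proof.* Each edge of $B$ contributes at least $k-2T$ to (5), and each other non-heavy $r$-set contributes at least $a$. If $s\le a/2$, then the total number of non-heavy $r$-sets is at most
$$e(B)+\frac{kT-e(B)(k-2T)}a\le T+\frac{sk+2T^2}a\le T+\frac k2+2T^2<h-2T,$$
by (4). But (6) requires more than $h-2T$ non-heavy $r$-sets. ∎

Put
$$D=\frac{4ra}{h}\binom{n-1}{r-1}.$$
By (4) and $a<2T$,
$$D=O(a\gamma^{r-1}/t)=O(\gamma^{2r-1}).\tag{7}$$
Let $V'$ be the set of vertices of degree at most $D$ in $B$.

**Claim 2.** *At least $\nu/2$ heavy $r$-sets lie in $V'$.*

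*Proof.* Every edge of $B$ has $y(e)\ge h-2T\ge h/2$. Thus $e(B)\le2a\nu/h$ by Lemma 2.2. There are at most $r\,e(B)/D$ vertices outside $V'$, so the number of $r$-sets meeting them is at most
$$\frac{2ra\nu}{hD}\binom{n-1}{r-1}=\frac\nu2.\qquad∎$$

**Claim 3.** *There is a set $U\subseteq V'$, independent in $B$, that has at most $u=\lceil\sqrt t\,\rceil$ vertices and contains more than $2a\nu/h$ heavy $r$-sets.*

*Proof.* Choose a uniformly random $u$-subset $U_0$ of $V$. Let $U$ consist of the vertices of $U_0\cap V'$ that lie in no edge of $B[U_0]$. Then $U$ is independent.

Fix a heavy $r$-set $e\subseteq V'$ and condition on $e\subseteq U_0$. At most $rD$ edges of $B$ meet $e$. Each of them has a vertex outside $e$, because $e\notin B$. So the conditional probability that one of them lies in $U_0$ is at most $rDu/n$, which is $o(1)$ by (7).

By Claim 2, the expected number of heavy $r$-sets in $U$ is therefore at least
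$$\frac\nu4\binom ur\Big/\binom nr=\Omega\big(\nu\,t^{-r/2}\gamma^{-r}\big).$$
On the other hand, $2a\nu/h=O(\nu\gamma^rt^{1-r})$. The ratio of the first quantity to the second is $\Omega(t^{r/2-1}\gamma^{-2r})$. This tends to infinity, since $r\ge3$ and $\gamma^{2r}\le t^{2/15}$. ∎

The set $U$ contains a heavy $r$-set, so $|U|\ge r$. If $D\ge1$, then Claim 1 and (7) give $s=\Omega(t\gamma^{-r})$. In that case,
$$\frac{|U|(4rD)^r}{s}=O\big(t^{-1/2}\gamma^{2r^2}\big)=O(t^{-1/10}).$$
Thus Lemma 4.2 applies whether or not $D<1$, and gives an independent $t$-set $S\supseteq U$. By (6), $S$ fails at a level greater than $h/2$. By Lemma 2.2, it contains at most $2a\nu/h$ heavy $r$-sets. This contradicts Claim 3. ∎

## 5 Step II: passing to arbitrary $n$ via sampling

Let $N=\lfloor t^{1+1/(5r^2)}\rfloor$. By Lemma 2.3 and monotonicity, for large $t$ and every $n\ge N$ we have
$$\tau(N,K)\ge(1-\varepsilon/2)\,\tau(n,K).\tag{8}$$

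**Proof of Theorem 1.2.** Let $m=\min\{n,N\}$. Then $\tau(m,K)>(1-\varepsilon)\tau$. Lemma 2.4(i) and Theorem 1.1 give
$$\frac{\mathrm{ex}_k(n,K)}{\binom nr}\le\frac{\mathrm{ex}_k(m,K)}{\binom mr}=k-\min\{a,\ k\,\tau(m,K)\}.$$
Together with (1), this proves (ii) and the formula in (i).

In case (i) we have $a<k\,\tau(m,K)$, so (A) is the only extremal type on $m$ vertices. For an extremal system on $n$ vertices, equality holds in the averaging. Hence every $m$-subset induces a system of type (A). Any two $r$-sets lie in a common $m$-set, so the whole system is of type (A). ∎

**Proof of Theorem 1.3.** We begin with small hosts.

**Claim 4.** *Let $t\le m\le N$. If an $h$-system on $m$ vertices has size greater than $h\cdot\mathrm{ex}(m,K)$, and each color misses at most $h/2$ of the $r$-sets, then it has a multicolored $K$.*

*Proof.* By Lemma 4.1 and (4), some $t$-set fails at no level $i\le h/2$. Suppose that it is not multicolored. By Hall's theorem, some $i$ of its edges have fewer than $i$ colors in total. Then it fails at level $i$, so $i>h/2$. Some color misses all these $i$ edges, a contradiction. ∎

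For $n\le N$, the theorem follows from Claim 4, because $T(n,K)\le h/2$.

Let $n>N$, and choose a uniformly random $N$-subset $W$ of $V$. Let $X_j$ count the $r$-subsets of $W$ missing from color $j$. By (8),
$$\mathbb E X_j\le(1-\varepsilon)\tau\binom Nr\le(1-\varepsilon/2)\,T(N,K)=o(h).$$
By Markov's inequality, $\sum_jX_j<h\,T(N,K)$ with probability at least $\varepsilon/2$.

Exchanging one vertex of $W$ changes $X_j$ by at most $\binom{N-1}{r-1}$. So when the vertices of $W$ are revealed one at a time, the resulting martingale has increments bounded by the same number. Azuma's inequality [2] gives
$$\mathbb P(X_j>h/2)\le\exp\left(-\frac{(h/3)^2}{2N\binom{N-1}{r-1}^2}\right)\le\exp\big(-\Omega(\sqrt t\,)\big).$$
The sum of these probabilities over the $h$ colors is $o(1)$. Hence some $W$ induces a system to which Claim 4 applies. ∎

## 6 General hypergraphs

Both proofs in this section turn a large system with no multicolored $F$ into a large ordinary $F$-free hypergraph. The first superposes randomly permuted copies of the system. It adapts the classical method of covering by random translates and then adding what remains uncovered [15].

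**Proof of Theorem 1.4.** Let $\mathcal G$ have no multicolored $F$, with $e(\mathcal G)\ge(h-1)\binom nr$. Let $p$ be the proportion of $r$-sets that are heavy. It suffices to show that $p=0$, so suppose that $p>0$. The hypothesis gives $a/h<1/41$, and hence $h>41$.

Let $B=\{e:w(e)<h/2\}$. Every $e\in B$ has $y(e)\ge h/3$, so by Lemma 2.2 the density of $B$ is at most $3ap/h$. Define
$$\psi(e)=\begin{cases}-1/2&\text{if $e$ is heavy},\\ y(e)/h&\text{otherwise.}\end{cases}$$

A copy $F'$ of $F$ with no edge in $B$ fails at some level $i>h/2$. It then has $i$ edges with $\psi(e)\ge(h-i)/h$. Therefore
$$\sum_{e\in F'}\psi(e)\ge\frac{i(h-i)}h-\frac{h-i}2\ge0.\tag{9}$$
In contrast, $\psi$ has negative drift on a uniformly random $r$-set $e$. Using $\exp(x)\le1+2x$ on $[0,1]$ and Lemma 2.2, we get
$$\mathbb E\exp(\psi(e))\le1+\frac{2ap}h-\big(1-\exp(-1/2)\big)p\le1-\frac p3.\tag{10}$$

Let $m=\lceil3\log(2/\tau)/p\rceil$, so that $mp\le5\log(2/\tau)$. Choose independent uniformly random permutations $\sigma_1,\dots,\sigma_m$ of $V$. Let $Q$ consist of the $r$-sets $e$ such that
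$$\sigma_j(e)\in B\ \text{ for some }j,\qquad\text{or}\qquad\sum_{j=1}^m\psi(\sigma_j(e))\ge0.$$

Every copy $F'$ of $F$ has an edge in $Q$. Indeed, if none of its edges satisfies the first condition, then (9) applies to each $\sigma_j(F')$. Summing over $j$ shows that some edge satisfies the second condition. Thus the density of $Q$ is always at least $\tau$.

For a fixed $e$, the sets $\sigma_j(e)$ are independent and uniform. By (10) and Markov's inequality,
$$\mathbb P(e\in Q)\le\frac{3amp}h+\left(1-\frac p3\right)^m\le\frac\tau4+\frac\tau2<\tau,$$
a contradiction. ∎

The second proof uses random rounding and the deletion method [2].

**Proof of Theorem 1.5.** We have $v^2/r^2\le h\le v^r$. By Lemma 2.4(ii), and by choosing $C$ large, we may assume that $v$ is large in terms of $r$ and that
$$k=h+\lceil8rv\log v\rceil\le2h.$$
Put $L=8rv$ and $M=v^{3r}$.

First let $n\le M$, and take an extremal system $\mathcal G$. Form a random $r$-graph by keeping each $r$-set independently, with probability $w(e)/k$ if $w(e)\ge L$ and with probability $0$ otherwise.

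A copy of $F$ that has a chance of being kept fails at a level $i$ with $L<i\le h$. It is kept with probability at most $(i/k)^i=\exp(-f(i))$, where $f(x)=x\log(k/x)$. The function $f$ is concave, and
$$f(L)\ge\tfrac12L\log v=4rv\log v,\qquad f(h)\ge\frac{h(k-h)}k\ge4rv\log v.$$
So the expected number of copies kept is at most $M^vv^{-4rv}\le1/k$. Deleting an edge from each of them shows that
$$\mathrm{ex}(n,F)\ge\frac1k\sum_{e:\,w(e)\ge L}w(e)-\frac1k.$$
Since $e(\mathcal G)\ge k\cdot\mathrm{ex}(n,F)$, the number of $r$-sets with $w(e)<L$ is at most $kT(n,F)/(k-L)\le2T(n,F)$. Consequently,
$$\mathrm{ex}_k(n,F)\le k\cdot\mathrm{ex}(n,F)+(2L+1)\,T(n,F).\tag{11}$$

Now let $n>M$ and $\tau=\tau(n,F)$. By (3), we have $\tau-r^2/M\le\tau(M,F)\le\tau$. Lemma 2.4(i), together with (11) for $M$ vertices, gives
$$\frac{\mathrm{ex}_k(n,F)}{\binom nr}\le k(1-\tau)+\frac{kr^2}M+(2L+1)\tau\le k(1-\tau)+(2L+2)\tau,$$
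where we used $kr^2/M\le1/h\le\tau$. ∎

## 7 Concluding remarks

We have not shown that equality holds in (1) for $K=K_t^r$ and all $n$. Extending Theorem 1.1 beyond a polynomial range would require a statement about ordinary Turán densities.

Let $K^-$ be $K$ with one edge removed, and suppose that $\pi(K^-)=\pi(K)$. Take $k=2h$, with one complete color and $k-1$ copies of an extremal $K^-$-free $r$-graph. This system has no multicolored $K$, and its size is at least $\big(k\pi(K)+\tau(K)\big)\binom nr$. By (3) and $\tau(K)\ge1/h$, it beats both (A) and (B) when $t$ is large and $n>2r^2h^2$. So the exact formula for even one such $n$ implies $\pi(K^-)<\pi(K)$. To our knowledge this inequality is open in general; see [14] for related results and problems.

Cheng, Gerbner and Zhang [6] conjectured that a gap of this kind is also sufficient, for every $F$. More precisely, let $F(1)$ be the family of hypergraphs obtained by deleting one edge of $F$. They conjectured that $\mathrm{ex}_k(n,F)=k\cdot\mathrm{ex}(n,F)$ for every large $k$ and all sufficiently large $n$ if and only if $\pi(F(1))<\pi(F)$. This is false.

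**Proposition 7.1.** *Let $F$ be the $3$-graph with edges $123,124,345,356$. Then $\pi(F)=2/9$ and $\pi(F(1))=0$, but for every fixed $k$,*
$$\mathrm{ex}_k(n,F)\ge k\cdot\mathrm{ex}(n,F)+\left(\tfrac19-o(1)\right)\binom n3.$$

*Proof.* The $3$-graph $F$ contains $F_5=\{123,124,345\}$, and it is contained in the blow-up of $F_5$ in which $6$ is a clone of $4$. Blow-ups preserve Turán density [11], and $\pi(F_5)=2/9$ [9]. Hence $\pi(F)=2/9$. Deleting $345$ leaves a $3$-partite $3$-graph with parts $\{1,5\}$, $\{2,6\}$, $\{3,4\}$. Such a $3$-graph has Turán density zero [7].

Divide the vertices into three nearly equal parts. Put every transversal triple in all colors, and put every triple inside a part in the first color only. This system has size $(2k/9+1/9-o(1))\binom n3$.

Since $F$ is not $3$-partite, a multicolored copy would use exactly one triple inside a part. That triple shares no pair with a transversal triple. But every edge of $F$ shares a pair with another edge, so there is no multicolored copy. ∎

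Two questions remain. Is the logarithm in Theorem 1.4 necessary when $r$ is fixed? And does equality hold in (1) for small complete hypergraphs, beginning with $K_4^3$?

## Appendix: Proof of Lemma 2.3(ii)

Let $M=\lceil t(t/N)^{1/r}\rceil$. Then $M=o(t)$ and $NM^{r-2}/t^{r-1}\to\infty$.

Take an $N$-vertex $r$-graph $B$ with $T(N,K_t^r)$ edges and no independent $t$-set. Blow up its vertices into classes of equal, arbitrarily large size. Divide the classes as evenly as possible into $M$ groups. Add every $r$-set that lies in one group and has two vertices in the same class.

If an independent set of the resulting $r$-graph has two vertices in one class, then it has at most $r-1$ vertices in the group of that class. Remove its vertices in all such groups. What remains projects injectively onto an independent set of $B$. So the resulting $r$-graph has independence number less than $t+(r-1)M$.

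Letting the class size tend to infinity, we obtain
$$\tau\big(K^r_{t+(r-1)M}\big)\le\tau(N,K_t^r)+\binom r2\frac1N\left(\frac2M\right)^{r-2}=\tau(N,K_t^r)+o(t^{1-r}).$$
By Lemma 2.3(i), the left side is $(1-o(1))\tau(K_t^r)$ and the error term is $o(\tau(K_t^r))$. Since $\tau(N,K_t^r)\le\tau(K_t^r)$, the result follows. ∎
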